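\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\nD}{n^{\mathrm D}}
\newcommand{\nN}{n^{\mathrm N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp spectral estimates for Schr\"odinger operators with infinite phase space, uniform up to the critical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the operators $-\Delta+|xy|^p-\lambda(x^2+y^2)^{p/(p+2)}$ in the plane, $p\ge1$. For all subcritical couplings we prove matching upper and lower bounds for the eigenvalue sums and find their exact asymptotics, uniformly in $\lambda$. These results follow from a three-term formula for the counting function, whose remainder $O(1+E^{(p+1)/(2p)})$ is also uniform in $\lambda$. At the critical coupling we show that the negative spectrum is finite and, as was conjectured, nonempty.
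\end{abstract}

\section{Introduction}

A quantum particle can be confined by a potential from which a classical one escapes. The standard example is Simon's operator $-\Delta+|xy|^p$ \cite{Si83a}. Its Weyl phase-space integral diverges, yet the number of its eigenvalues below $E$ is finite and behaves as $\pi^{-1}E^{1+1/p}\ln E$ \cite{Si83b}; see \cite{CR15} for related potentials and further references. Exner and Barseghyan \cite{EB12} found that the confinement survives an unbounded attraction. They considered
\begin{equation}\label{operator}
L_p(\lambda)=-\Delta+|xy|^p-\lambda(x^2+y^2)^{p/(p+2)},\qquad p\ge1,\quad\lambda\ge0,
\end{equation}
which is essentially self-adjoint on $C_0^\infty(\R^2)$. If $\gamma_p$ is the lowest eigenvalue of $-\D^2/\D t^2+|t|^p$, then for $\lambda<\gamma_p$ the spectrum consists of eigenvalues $\lambda_1\le\lambda_2\le\dots$ tending to infinity, and for $\lambda>\gamma_p$ it is unbounded from below. Their main theorem is the estimate
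\begin{equation}\label{EB}
\sum_{j=1}^N\lambda_j\ge C_p(1-\alpha\lambda)\frac{N^{(2p+1)/(p+1)}}{(1+\ln^pN)^{1/(p+1)}}-c\lambda N,\qquad\lambda<\alpha^{-1},
\end{equation}
accompanied by an upper bound of the same order in $N$. Here $\alpha^{-1}<0.2$, far below $\gamma_p$.

The best later result known to us is due to Barseghyan, Exner, Khrabustovskyi and Tater \cite{BEKT16}; see also the survey \cite{Ex20}. For all $\delta:=\gamma_p-\lambda>0$ and $\sigma\ge3/2$ they bound $\tr(E-L_p(\lambda))_+^\sigma$ from above, the main term being a multiple of $(E/\delta)^{\sigma+1+1/p}\ln(E/\delta)$. They also prove that the negative spectrum of $L_p(\gamma_p)$ is discrete and give numerical evidence that it is nonempty, which is conjectured for all $p>1$ in \cite{Ex20}.

Our aim is to find the sharp form of \eqref{EB}. The main result, Theorem~\ref{th:sums}, says that uniformly in $0\le\lambda<\gamma_p$
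\[
\sum_{j=1}^N\lambda_j=\Big(\frac{p+1}{2p+1}+o(1)\Big)\,N\left(\frac{\pi(1+1/p)N}{\ln N+2\beta^{-1}\delta^{-(p+2)/(2p)}}\right)^{p/(p+1)}+O(\lambda)
\]
as $N\to\infty$, with an explicit $\beta$ depending on $p$, and that the corresponding two-sided bounds hold for every $N$. We deduce it from a three-term formula for the counting function, Theorem~\ref{th:count}. For $p=2$, $\lambda=0$, the second term of such a formula was discussed by non-rigorous adiabatic arguments in \cite{To91,Wh97}; see also \cite{MM05}.

In Sec.~\ref{s:negative} we analyze the remote parts of the potential valleys and prove that the critical operator has at least one, and only finitely many, negative eigenvalues. Sec.~\ref{s:semi} provides the main tool, a Weyl formula with an explicit error bound for operator-valued potentials. Sharp remainders for operator-valued symbols are usually obtained microlocally \cite{Iv19}; our argument is elementary and needs no smoothness in the transverse variable. The spectral estimates are proved in Sec.~\ref{s:estimates}, and the last section treats the limiting case $p=\infty$ briefly.

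\section{The negative spectrum}\label{s:negative}

The positive constants $c,C$, and those implied by $O$ and $\asymp$, depend on $p$ only unless stated otherwise. We put
\[
q=\frac{2p}{p+2}\in\big[\tfrac23,2\big),\quad\mu=\frac1q,\quad m=1+\frac1p=\mu+\frac12,\quad\nu=1+\frac q2,\quad
\beta=\frac{\Gamma(1+1/p)}{\sqrt\pi\,\Gamma(3/2+1/p)},
\]
so that $\pi\beta=\int_{-1}^1(1-|t|^p)^{1/2}\D t$. Let $\gamma_p=e_1<e_2<\dots$ be the eigenvalues of $-\D^2/\D t^2+|t|^p$ on $\R$, and let $h>0$ be its normalized ground state. The Bohr--Sommerfeld rule \cite[Ch.~7]{Ti62} reads
\begin{equation}\label{BS}
\beta e_k^\mu=k-\tfrac12+O(1/k).
\end{equation}
By $n(\cdot)$ we denote the number of negative eigenvalues, and $a_\pm=\max(\pm a,0)$.

We use polar coordinates with $s=\ln r$ and $\omega=r^\nu$. The form of $L_p(\lambda)-E$ is
\[
\mathfrak q[u]=\iint\Big(|u_s|^2+|u_\varphi|^2+\big(\omega^{p+2}W(\varphi)-\lambda\omega^2-Er^2\big)|u|^2\Big)\D s\,\D\varphi,\qquad W=\big|\tfrac12\sin2\varphi\big|^p,
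\]
and we write $T_\omega=-\partial_\varphi^2+\omega^{p+2}W$. For a region $\Omega$ let $\nN(\Omega)$ be the maximal dimension of a space of $H^1(\Omega)$ functions of bounded support on which $\mathfrak q$ is negative definite. Define $\nD(\Omega)$ in the same way with functions vanishing on $\partial\Omega$. If the sector $|\varphi|<\pi/4$ is cut into finitely many pieces $\Omega_i$, bracketing and symmetry give
\begin{equation}\label{bracket}
4\sum_i\nD(\Omega_i)\le\mathcal N(E):=n(L_p(\lambda)-E)\le4\sum_i\nN(\Omega_i).
\end{equation}

We also need a standard consequence of the Liouville and Pr\"ufer transformations. If $Q>0$ on an interval, $Q'$ is absolutely continuous and $v$ is real, then a nontrivial real solution of $f''+(Q+v)f=0$ has there
\begin{equation}\label{LG}
\frac1\pi\int Q^{1/2}+O\Big(1+\int\big(|v|Q^{-1/2}+|Q''|Q^{-3/2}+Q'^2Q^{-5/2}\big)\Big)
\end{equation}
zeros.

\subsection{The remote part of a valley}

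We begin with two facts about the oscillator.

\begin{lemma}\label{l:cut}
If $e_k+3\le(\ell/2)^p$, the $k$-th Dirichlet and Neumann eigenvalues of $-\D^2/\D t^2+|t|^p$ on $(-\ell,\ell)$ are both $e_k(1+O(\e^{-\ell}))$.
\end{lemma}
\begin{proof}
Bracketing gives $e_k^{\mathrm N}\le e_k\le e_k^{\mathrm D}$. Let $\mathfrak a[u]=\int(|u'|^2+(|t|^p-e_k^{\mathrm N})|u|^2)$ and $\vartheta=\frac\pi2\e^{|t|-\ell}$, so that $\vartheta'^2\le3\sin^2\vartheta$. On the span of the first $k$ Neumann eigenfunctions we have $0\ge\mathfrak a[u]=\mathfrak a[u\cos\vartheta]+\mathfrak a[u\sin\vartheta]-\int\vartheta'^2|u|^2$. Therefore
\[
\mathfrak a[u\cos\vartheta]\le(e_k+3)\int_{|t|<\ell/2}|u|^2\sin^2\vartheta\le Ce_k\e^{-\ell}\|u\cos\vartheta\|^2,
\]
and $e_k^{\mathrm D}\le e_k^{\mathrm N}+Ce_k\e^{-\ell}$ by the minimax principle.
\end{proof}

\begin{lemma}\label{l:kappa}
The number $\kappa:=\nu^2\|th'+\frac12h\|^2-\frac{2p}3\int|t|^{p+2}h^2\,\D t$ is positive.
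\end{lemma}
\begin{proof}
Put $V=|t|^p$, $X=\gamma_p\int t^2h^2$ and $Y=\int|t|^{p+2}h^2$. Integration by parts gives $\|th'+\frac12h\|^2=\frac34+X-Y$. From $(h^2)'''=4(V-\gamma_p)(h^2)'+2V'h^2$ we get
\begin{equation}\label{virial}
\int\big(2f'(\gamma_p-V)-fV'+\tfrac12f'''\big)h^2\,\D t=0 .
\end{equation}
The choice $f=t^3$ yields $(p+6)Y=6X+3$, hence
\[
(p+6)(p+2)^2\kappa=(p+2)(p^2+2p+3)-4p(2p+3)X .
\]
At $X=7/9$, nine times the right-hand side equals $(9p+16)(p-2)^2+7(p-2)+4>0$. So it suffices to show that $X\le7/9$.

Let $p=1$. Integrating $(h'^2+(\gamma_1-t)h^2)'=-h^2$ over $(0,\infty)$ we find $h(0)^2=1/(2\gamma_1)$. Then \eqref{virial} with $f=t$ and $f=t|t|$ gives $X=(8\gamma_1^3+3)/15$. As $-\gamma_1=-1.0187\ldots$ is the first zero of $\mathrm{Ai}'$, we have $X<0.77$.

For $p>1$ choose $b$ so that $-\D^2/\D t^2+b|t|$ has lowest eigenvalue $\gamma_p$, and let $g>0$ be its normalized ground state. The Wronskian $h'g-hg'$ vanishes at $0$ and $\infty$, and its derivative $(t^p-bt)hg$ is first negative and then positive. Thus $h/g$ decreases on $(0,\infty)$, which implies $X\le\gamma_p\int t^2g^2$. By scaling, the last quantity is the value of $X$ for $p=1$.
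\end{proof}

\begin{proposition}\label{p:far}
There is a $C_0$ with the following property. Let $0\le\lambda<\gamma_p$ and $E\ge0$, or $\lambda=\gamma_p$ and $E=0$. If $R\ge C_0(1+E)^\mu$ and $\Omega=\{r>R,\ |\varphi|<\pi/4\}$, then $\nD(\Omega)$ and $\nN(\Omega)$ are both equal to
\[
\frac1\pi\int_R^\infty(E-\delta r^q)_+^{1/2}\D r+O(1).
\]
\end{proposition}
\begin{proof}
Fix $\chi\in C_0^\infty(-\frac\pi4,\frac\pi4)$ equal to one near zero, and let $h_s$ be the normalized multiple of $\chi(\varphi)h(\omega\varphi)$; primes will denote $s$-derivatives. The function $h$ decays exponentially and $\omega^{p+2}W(t/\omega)=\omega^2|t|^p-\frac{2p}3|t|^{p+2}+O(\omega^{-2}|t|^{p+4})$. Hence the norms of $h_s'$, $h_s''$ and $(T_\omega-\gamma_p\omega^2)h_s$ stay bounded as $s\to\infty$, and
\[
\|h_s'\|^2+\langle(T_\omega-\gamma_p\omega^2)h_s,h_s\rangle\to\kappa .
\]
Bracketing at $|\varphi|=\ell/\omega$ and Lemma~\ref{l:cut} show that the first two Neumann eigenvalues of $\omega^{-2}T_\omega$ tend to $e_1,e_2$. So the distance from $h_s$ to the ground state tends to zero, and for large $s$ the form of $T_\omega-\gamma_p\omega^2$ is at least $c\omega^2$ on $h_s^\perp$.

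Write $u=f(s)h_s+v$ with $v(s)\perp h_s$, and impose the single condition $f(\ln R)=0$. After an integration by parts the mixed terms of $\mathfrak q[u]$ are
\[
2\re\int\Big(-2f'\langle h_s',v\rangle+f\big\langle(T_\omega-\gamma_p\omega^2)h_s-h_s'',v\big\rangle\Big)\D s ,
\]
which is at most $C\int(|f'|+|f|)\|v\|\,\D s$ in modulus. Since $Er^2\le C_0^{-q}\omega^2$, for large $C_0$ we have $\mathfrak q[v]\ge c\int\omega^2\|v\|^2\D s$. Consequently, with $a=1-C\omega^{-2}$ and $g=a^{1/2}f$,
\[
\mathfrak q[u]\ge\int\Big(a|f'|^2+\big(\delta\omega^2-Er^2+\tfrac\kappa2\big)|f|^2\Big)\D s\ge\int\big(|g'|^2+(\delta\omega^2-Er^2)|g|^2\big)\D s .
\]
In the last step the substitution lowers the potential by at most $C(\omega^{-2}+C_0^{-q})$, which is absorbed by $\kappa/2>0$. In the other direction, $\mathfrak q[fh_s]\le\int(|f'|^2+(\delta\omega^2-Er^2+2\kappa)|f|^2)\D s$.

It remains to count the negative Dirichlet eigenvalues of $-\partial_s^2+\kappa'+\delta\omega^2-Er^2$ on $(\ln R,\infty)$ for $\kappa'\in\{0,2\kappa\}$. There are none if $E=0$. Otherwise put $r=(E/\delta)^\mu x$ and $\Lambda=E^{1/2}(E/\delta)^\mu$. By oscillation theory we have to count the zeros, in the range $r>R$, of a solution to
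\[
F''+\big(\Lambda^2(1-x^q)+(\tfrac14-\kappa')x^{-2}\big)F=0 .
\]
Let $\Lambda\ge4$. On any subinterval of $(\Lambda^{-1},1-\Lambda^{-2/3})$ formula \eqref{LG} applies with $Q=\Lambda^2(1-x^q)$ and error $O(1)$. On $(0,\Lambda^{-1})$, $(1-\Lambda^{-2/3},1)$ and $(1,\infty)$ the integral of $Q_+^{1/2}$ is $O(1)$. So is the number of zeros there, by Sturm comparison with $x^{1/2}J_0(\Lambda x)$, $\sin(C\Lambda^{2/3}x)$ and $x^{1/2}$, respectively. For $\Lambda<4$ both quantities are bounded, by comparison with $\Lambda=4$ on $(0,1)$.
\end{proof}

\subsection{The critical case}

\begin{theorem}\label{th:crit}
For every $p\ge1$ we have $1\le n(L_p(\gamma_p))<\infty$.
\end{theorem}
\begin{proof}
Finiteness follows from \eqref{bracket} and Proposition~\ref{p:far}, because the Neumann problem in the bounded piece $r<R$ has discrete spectrum.

For the existence take $u=h(t)$ with $t=\frac12\omega\sin2\varphi$, a function in $H^1_{\rm loc}(\R^2)$. We have $\omega^{p+2}W=\omega^2|t|^p$, $\;t_s^2+t_\varphi^2=\omega^2-(4-\nu^2)t^2$ and $t_{ss}+t_{\varphi\varphi}=-(4-\nu^2)t$. Therefore
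\[
-u_{ss}-u_{\varphi\varphi}+\omega^2(|t|^p-\gamma_p)u=(4-\nu^2)\,t\,(th')' .
\]
Let $\chi_l(s)=\chi(s-l)$, where $\chi$ is smooth, equals one on $(-\infty,0]$ and vanishes on $[1,\infty)$. For $E=0$, $\lambda=\gamma_p$ we get
\[
\mathfrak q[\chi_lu]=\iint\big((4-\nu^2)\chi_l^2\,h\,t\,(th')'+\chi_l'^2h^2\big)\D s\,\D\varphi .
\]
The second term contributes $O(\e^{-\nu l})$. In each of the four sectors $\D\varphi=(\omega^2-4t^2)^{-1/2}|\D t|$ at fixed $s$, and $\int_{\omega>2|t|}(\omega^2-4t^2)^{-1/2}\D s=\pi/(4\nu|t|)$. Thus
\[
\lim_{l\to\infty}\mathfrak q[\chi_lu]=\frac{2\pi(4-\nu^2)}\nu\int_0^\infty h\,(th')'\,\D t=-\frac{2\pi(4-\nu^2)}\nu\int_0^\infty t\,h'^2\,\D t ,
\]
which is negative since $\nu<2$.
\end{proof}

\section{Semiclassical estimates}\label{s:semi}

\subsection{Operator-valued potentials}

Let $A_0$ be a self-adjoint operator, bounded from below and with compact resolvent. Let $A(s)=A_0+V(s)$, where $V$ is a $C^2$ function on $I=[s_-,s_+]$ with values in the bounded self-adjoint operators. Denote by $\nD(A)$, $\nN(A)$ the numbers of negative eigenvalues of $-\partial_s^2+A(s)$ with Dirichlet and Neumann conditions, and put
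\[
\mathcal W(A)=\frac1\pi\int_I\tr A(s)_-^{1/2}\D s,\qquad
\mathcal R_\epsilon(A)=\epsilon^2\int_I\tr(\epsilon+|A(s)|)^{-3/2}\D s+\sup_{s\in I}n(A(s)).
\]

\begin{theorem}\label{th:weyl}
If $\epsilon\ge|I|^{-2}$, $\|V'\|\le\epsilon^{3/2}$ and $\|V''\|\le\epsilon^2$ on $I$, then $\nD(A)$ and $\nN(A)$ differ from $\mathcal W(A)$ by at most $C\mathcal R_\epsilon(A)$, with an absolute constant $C$.
\end{theorem}

We shall compare the problem with an exactly solvable dissipative one. The argument combines a matrix form of the phase-integral ansatz, a determinant formula of Gel'fand--Yaglom type \cite{GY60} and a variant of Pleijel's inequality \cite{Pl63}. For another use of matrix Riccati equations in eigenvalue estimates see \cite{BL00}.

\begin{proof}
Compress $A$ to the span of the first $d$ eigenvectors of $A_0$. As $d\to\infty$, the numbers $\nD,\nN$ converge to those of $A$, and the eigenvalues of the compression decrease to those of $A(s)$. By dominated convergence it is enough to treat $d\times d$ matrices, with constants independent of $d$. Multiplying $\epsilon$ by a constant changes $\mathcal R_\epsilon$ by a bounded factor, so after rescaling $s$ we may assume $\epsilon=1$ and $|I|\ge4$. Write $\mathcal R=\mathcal R_1(A)$. The eigenvalues of $A(s)$ are $1$-Lipschitz, hence
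\begin{equation}\label{pointwise}
\tr(1+|A(s)|)^{-3/2}+n(A(s)-6)\le C\mathcal R,\qquad s\in I.
\end{equation}
In Steps 1--4 we assume in addition that $A$ is constant near $s_\pm$, and prove
\begin{equation}\label{core}
\nD(A)\le\mathcal W(A)+C\mathcal R,\qquad\nN(A)\ge\mathcal W(A)-C\mathcal R .
\end{equation}
For this purpose a further rescaling lets us suppose that $\|A'\|,\|A''\|\le\epsilon_0$, a small absolute constant.

\emph{Step 1: the comparison problem.} For either choice of sign put
\[
\Omega=(1+A^2)^{1/8},\qquad g=\Omega^{-4},\qquad K=\big(A+(\pm1+i)g\big)^{1/2}.
\]
The matrix $K$ is normal, its spectrum lies in the open first quadrant, and $|K|\asymp\Omega^2\ge1$. With $K_0=\e^{-i\pi/4}K$ we have $\re K_0\ge c\Omega^2$, and the unique solution of $KX+XK=Y$ is $X=\e^{-i\pi/4}\int_0^\infty\e^{-tK_0}Y\e^{-tK_0}\D t$. As $\int_0^\infty\|\Omega\e^{-tK_0}\xi\|^2\D t\le C\|\xi\|^2$, and likewise for $K_0^*$, the Schwarz inequality gives
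\begin{equation}\label{sylv}
\|\Omega^{l+1}X\Omega^{l+1}\|\le C\|\Omega^lY\Omega^l\|,\qquad l=0,1 .
\end{equation}
Define $S$ by $KS+SK=-K'$; it vanishes near $s_\pm$. The Fourier transform of $(1+a^2)^{-1/2}$ is integrable against $1+t^2$, so the first two derivatives of $K^2$ have norms $O(\epsilon_0)$. We apply \eqref{sylv} successively to
\begin{gather*}
KK'+K'K=(K^2)',\qquad KK''+K''K=(K^2)''-2K'^2,\\
KS+SK=-K',\qquad KS'+S'K=-K''-K'S-SK' ,
\end{gather*}
and find that $\Omega K'\Omega$, $\Omega K''\Omega$, $\Omega^2S\Omega^2$ and $\Omega^2S'\Omega^2$ have norms $O(\epsilon_0)$. Fix $\epsilon_0$ so that $\|\Omega^2(S^2+S')\Omega^2\|\le\frac12$. Then $\tilde A:=K^2+S^2+S'$ satisfies $\frac12g\le\im\tilde A\le\frac32g$ and $\pm(\re\tilde A-A)\ge0$.

Let $\mathcal T=\mathcal T_1+i\mathcal T_2$, with $\mathcal T_1,\mathcal T_2$ self-adjoint, be the bounded operator in the Hilbert space $H^1(I;\mathbb C^d)$ which represents the form
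\[
\int_I\big(\langle u',v'\rangle+\langle\tilde Au,v\rangle\big)\D s+\sum_{s=s_\pm}\langle K(s)u(s),v(s)\rangle .
\]
If $\iota_s$ denotes evaluation at $s$, then $\mathcal T-1=\int\iota_s^*(\tilde A-1)\iota_s\,\D s+\sum_{s_\pm}\iota_s^*K\iota_s$ is of trace class. Since $\mathcal T_2$ is nonnegative and injective, $\mathcal T$ is invertible. Moreover $n(\mathcal T_1)\le\nN(A)$ for the upper sign and $n(\mathcal T_1)\ge\nD(A)$ for the lower one. So \eqref{core} will follow from $n(\mathcal T_1)=\mathcal W(A)+O(\mathcal R)$.

\emph{Step 2: its Green function.} Both $Z=S+K$ and $Z=S-K$ solve $Z'+Z^2=\tilde A$. Given $s$ and a vector $\xi$, let $u(s)=\frac12K(s)^{-1}\xi$, and continue $u$ by $u'=(S+K)u$ to the left and by $u'=(S-K)u$ to the right. Then $u''=\tilde Au$ on both sides, and integration by parts shows that $\mathcal Tu=\iota_s^*\xi$. Hence
\begin{equation}\label{green}
\iota_s\mathcal T^{-1}\iota_s^*=\tfrac12K(s)^{-1}.
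\end{equation}
If $k$ is the eigenvalue of $K$ corresponding to an eigenvalue $a$ of $A$, then
\begin{equation}\label{scalar}
|\im k-a_-^{1/2}|\le C(1+|a|)^{-3/2},\qquad0<\arg k\le C(1+a_+)^{-2}.
\end{equation}
Computing traces in an eigenbasis of $A(s)$ and using \eqref{pointwise}, we obtain
\begin{equation}\label{small}
2\,|\Tr\mathcal T_2\mathcal T^{-1}|=\Big|\int_I\tr(\im\tilde A)K^{-1}\D s+\sum_{s_\pm}\tr(\im K)K^{-1}\Big|\le C\mathcal R .
\end{equation}

\emph{Step 3: a Tauberian inequality.} Let $\Theta(\mathcal T)=\im\Tr\log\mathcal T$, where the logarithm is cut along the negative imaginary axis and $\log1=0$. We claim that
\begin{equation}\label{pleijel}
|\Theta(\mathcal T)-\pi n(\mathcal T_1)|\le2\,|\Tr\mathcal T_2\mathcal T^{-1}| .
\end{equation}
We may assume that $\mathcal T_1$ is invertible, since otherwise we can add a small positive multiple of the projection onto its kernel and pass to the limit. Let $b_j$ be the eigenvalues of $\mathcal T_2^{1/2}\mathcal T_1^{-1}\mathcal T_2^{1/2}$. Then $\Tr\mathcal T_2(\mathcal T_1+i\tau\mathcal T_2)^{-1}=\sum b_j/(1+i\tau b_j)$, and the real part of this is the $\tau$-derivative of $\Theta(\mathcal T_1+i\tau\mathcal T_2)$. Thus $\Theta(\mathcal T)-\pi n(\mathcal T_1)=\sum\arctan b_j$. The elementary inequality
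\[
\Big|\arctan b-\frac b{1+b^2}\Big|\le\frac\pi2\,\frac{b^2}{1+b^2}
\]
bounds the modulus of this sum by $|\re\Tr\mathcal T_2\mathcal T^{-1}|+\frac\pi2|\im\Tr\mathcal T_2\mathcal T^{-1}|$, which proves \eqref{pleijel}.

\emph{Step 4: the phase.} Next we show that
\begin{equation}\label{phase}
\Theta(\mathcal T)=\im\Big(\int_I\tr K\,\D s+\frac12\sum_{s_\pm}\tr\log K\Big).
\end{equation}
Replace $A$ by $A+\zeta$, $\zeta\ge0$, and denote $\zeta$-derivatives by a dot. By \eqref{green},
\[
\Tr\dot{\mathcal T}\mathcal T^{-1}=\int_I\tr\dot K\,\D s+\frac12\sum_{s_\pm}\tr K^{-1}\dot K+\frac12\int_I\tr K^{-1}(S\dot S+\dot SS+\dot S')\,\D s .
\]
Integration by parts turns the last integrand into $\tr K^{-1}(SK+KS+K')K^{-1}\dot S=0$. So the two sides of \eqref{phase} have the same $\zeta$-derivative. Both tend to zero as $\zeta\to\infty$, by \eqref{scalar}--\eqref{pleijel}, because $\mathcal R_1(A+\zeta)\to0$ and eventually $n(\mathcal T_1)=0$. This proves \eqref{phase}. Its right-hand side is $\pi\mathcal W(A)+O(\mathcal R)$ by \eqref{scalar} and \eqref{pointwise}. Together with \eqref{small} and \eqref{pleijel} this gives \eqref{core}.

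\emph{Step 5: the boundary conditions.} Now let $A$ be general, with $\|A'\|,\|A''\|\le1$. Let $w_0$ be the indicator function of the two unit intervals at the ends of $I$, and let $\bar A$ be $A$ frozen on these intervals at the values $A(s_\pm)$. For real $b$ we have
\begin{equation}\label{ND}
\nN(\bar A+bw_0)\le\nD(\bar A+(b-3)w_0)+\sum_{s_\pm}n(A(s)+b-3).
\end{equation}
Indeed, let $P$ be the negative spectral projection of $A(s_-)+b-3$. Require $Pu(s_-)=0$, and on the left unit interval replace $u$ by $Pu+\sin(\frac\pi2(s-s_-))(1-P)u$. Do the same at $s_+$. The new function vanishes at both ends. By the localization identity used in Lemma~\ref{l:cut} and $\pi^2/4<3$, its energy with the potential $\bar A+(b-3)w_0$ does not exceed that of $u$ with $\bar A+bw_0$.

Take a smooth $\sigma:I\to I$ which maps each of the two unit intervals into itself, is constant near $s_\pm$ and is the identity outside these intervals. Take a smooth $w$ with $w_0\le w\le1$, supported within distance $2$ of $s_\pm$. The functions $B^\pm=A\circ\sigma\pm5w$ are constant near the ends and their first two derivatives are bounded by an absolute constant, so \eqref{core} applies to them. Using \eqref{ND} with $b=-1$ and $b=4$, and \eqref{pointwise}, we get
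\[
\nN(B^+)-C\mathcal R\le\nD(A)\le\nN(A)\le\nD(B^-)+C\mathcal R .
\]
Finally, $\|B^\pm-A\|\le6$, and $B^\pm=A$ outside a set of length at most $4$. Hence $\mathcal R_1(B^\pm)\le C\mathcal R$ and $\mathcal W(B^\pm)=\mathcal W(A)+O(\mathcal R)$ by \eqref{pointwise}, and the theorem follows.
\end{proof}

\subsection{The angular operator}

The action of $T_\omega$ at the energy $\omega^2e$ is
\[
J_\omega(e)=\frac\omega\pi\int_{-\pi/4}^{\pi/4}(e-\omega^pW)_+^{1/2}\D\varphi .
\]
If $0<2e^{1/p}\le\omega/2$, the substitution $\frac12\omega\sin2\varphi=e^{1/p}\tau$ gives
\begin{equation}\label{F}
J_\omega(e)=\beta e^\mu F\Big(\frac{2e^{1/p}}\omega\Big),\qquad F(x)=\frac1{\pi\beta}\int_{-1}^1\Big(\frac{1-|\tau|^p}{1-x^2\tau^2}\Big)^{1/2}\D\tau=1+O(x^2),
\end{equation}
and $F$ is increasing. We define $\hat e_k(\omega)$ by $J_\omega(\hat e_k(\omega))=\beta e_k^\mu$. In the range of \eqref{F} it increases with $\omega$.

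\begin{lemma}\label{l:angle}
Consider $T_\omega$ on $(-\phi,\phi)$ with Dirichlet or Neumann conditions.

{\rm(a)} If $\phi=\pi/4$, then $n(T_\omega-\omega^2e)=J_\omega(e)+O(1)$ for all $\omega>0$ and $e\in\R$.

{\rm(b)} Let $\phi$ be small enough, $\e^{-\omega\phi}\le\phi^2$ and $e_k+3\le(\omega\phi/4)^p$. Then the $k$-th eigenvalue $e_{k,\omega}$ of $\omega^{-2}T_\omega$ satisfies $e_{k,\omega}=e_k(1+O(\phi^2))$ and $|e_{k,\omega}-\hat e_k(\omega)|\le C\phi k^{q-1}$.
\end{lemma}
\begin{proof}
(a) We may assume $e>0$. By symmetry it suffices to count the zeros on $(0,\pi/4)$ of a solution to $f''+Qf=0$ with the decreasing function $Q=\omega^2(e-\omega^pW)$. Let $\sigma$ be the zero of $Q$, or $\sigma=\pi/4$ if there is none. Since $W(\sigma/2)\le2^{-p/2}W(\sigma)$, we have $Q\asymp Q(0)$ on $(0,\sigma/2)$. If $\sigma^2Q(\sigma/2)\le4$, the number of zeros and the action are both $O(1)$. Otherwise choose $d\in(0,\sigma/2)$ with $d^2Q(\sigma-d)=1$. The interval $(\sigma-d,\pi/4)$ contributes $O(1)$ to both quantities, and on the rest we use \eqref{LG}.

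On $(0,\sigma/2)$ both $\sup|Q'|$ and $\int|Q''|$ are $O(Q(0)/\sigma)$, as $p\ge1$, so the error is $O(1)$. On $(\sigma/2,\sigma-d)$ put $x=\sigma-\varphi$. From $W'\asymp\varphi^{p-1}(\frac\pi4-\varphi)$ we get $Q\ge c\omega^{p+2}\sigma^{p-1}x(\frac\pi4-\varphi)$, whence $|Q'|\le CQ/x$ and $|Q''|\le CQ/x^2$. The error integral is at most $CQ(\sigma-d)^{-1/2}\int_d^\infty x^{-2}\D x=C$.

(b) On $(-\phi,\phi)$ we have $W=|\varphi|^p(1+O(\phi^2))$, so the first claim follows from Lemma~\ref{l:cut} with $\ell=\omega\phi$. With \eqref{F} and \eqref{BS} it gives
\begin{equation}\label{first}
J_\omega(e_{k,\omega})=\beta e_k^\mu+O(k\phi^2).
\end{equation}
For large $k$ we use the Bohr--Sommerfeld rule instead, and check its uniformity. The turning point $\sigma$ is at most $\phi/2$. In the variable $\tau=\varphi/\sigma\in[0,2]$ the equation is $u''=\Lambda^2fu$, with $f=W(\sigma\tau)/W(\sigma)-1$ and $\Lambda\asymp k$. Uniformly in $\sigma$, we have $f/(\tau-1)\asymp1$, each derivative of $f$ is bounded on $[\frac12,2]$, and $f''$ is bounded in $L^1(0,2)$. So the error-control function in \cite[Ch.~11, Thm.~3.1]{Ol74} has uniformly bounded variation. That theorem provides two solutions which are approximated, together with their derivatives, by $\zeta'^{-1/2}\mathrm{Ai}(\Lambda^{2/3}\zeta)$ and $\zeta'^{-1/2}\mathrm{Bi}(\Lambda^{2/3}\zeta)$, where $\zeta\zeta'^2=f$, with errors $O(1/\Lambda)$ relative to the envelopes of the Airy functions.

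For either boundary condition the eigenfunction satisfies $uu'\le0$ at $\tau=2$, so its coefficient at the second solution is exponentially small. Its parity and the fact that it has $k-1$ zeros then give $\Lambda\int_0^1|f|^{1/2}\D\tau=\frac\pi2(k-\frac12)+O(1/\Lambda)$. By \eqref{BS} this means $J_\omega(e_{k,\omega})=\beta e_k^\mu+O(1/k)$.

Since $\min(k\phi^2,1/k)\le\phi$, this and \eqref{first} show that the actions at $e_{k,\omega}$ and $\hat e_k(\omega)$, both of order $k$, differ by $O(\phi)$. The second claim follows because $(J_\omega(e)/\beta)^q=eF^q$ has derivative at least one.
\end{proof}

\section{Spectral estimates}\label{s:estimates}

\subsection{The counting function}

To state the result we put $\Psi=\Gamma'/\Gamma$ and
\begin{gather*}
Z(\lambda)=\lim_{l\to\infty}\Big(\sum_{k=1}^l\frac1{\beta(e_k-\lambda)^\mu}-\ln l\Big),\qquad
D_p=\frac{2^{q/2}\,\Gamma(-q/4)}{\sqrt\pi\,(q+2)\,\Gamma(1/2-q/4)},\\
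B_p(\lambda)=\frac2{\pi m}\Big(Z(\lambda)+\ln\beta-\mu\big(\Psi(m)-\Psi(\mu)\big)\Big).
\end{gather*}
By \eqref{BS} the limit exists and $Z(\lambda)=\beta^{-1}\delta^{-\mu}+O(1)$.

\begin{theorem}\label{th:count}
Let $p\ge1$. For all $0\le\lambda<\gamma_p$ and all $E>0$,
\[
\mathcal N(E)=\frac1\pi E^{\frac{p+1}p}\ln E+B_p(\lambda)E^{\frac{p+1}p}+\lambda D_pE^{\frac1p+\frac1{p+2}}+O\big(1+E^{\frac{p+1}{2p}}\big),
\]
where the implied constant depends on $p$ only.
\end{theorem}
\begin{proof}
Put $G_\infty=1/(2\pi m)$. A beta integral gives
\begin{equation}\label{channel}
\frac1\pi\int_0^\infty\big(E-(e_k-\lambda)r^q\big)_+^{1/2}\D r=\frac{G_\infty E^m}{\beta(e_k-\lambda)^\mu}.
\end{equation}
For $E$ in a bounded interval we apply Proposition~\ref{p:far} with a fixed $R$ and get $\mathcal N(E)=4G_\infty\beta^{-1}\delta^{-\mu}E^m+O(1)$, which is the claim. So let $E$ be large.

\emph{Step 1: the partition.} Put $M=E^{m/2}$; we have to reach the accuracy $O(M)$. Let
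\[
U=E+\lambda r^q,\qquad z=rU^{-1/(2p)},\qquad G(z)=\frac{z^2}{4\pi}\int_{-\pi/4}^{\pi/4}(1-z^{2p}W)_+\D\varphi ,
\]
and note that $\D\ln z/\D s\ge2/3$. For integer $j$ let
\[
r_j=2^jE^{1/(2p)},\quad b_j=Er_j^2=4^jM^2,\quad M_j=2^{-|j|}M,\quad\theta_j=\max\big(1,2^{j/(2p+2)}\big).
\]
Enlarge $C_0$ so that $C_0^q(e_2-e_1)\ge1$, and let $R$ be the first $r_j$ exceeding $C_0(1+E)^\mu$. For it $2^j\asymp M$, and $U\asymp E$ for $r\le R$. The piece $r>R$ of the sector is covered by Proposition~\ref{p:far}. Near the origin we cut off a piece $r<r_j$ with $2^j\asymp1/M$. Its radius is of order $E^{-1/2}$, so it contributes $O(1)$. For the remaining intervals $I_j=[\ln r_j,\ln r_{j+1}]$ we have $b_j,M_j\ge c$.

Let $j_0$ be a large integer depending on $p$ only. Put $\phi_j=\pi/4$ for $j<j_0$ and $\phi_j=4^{-j}\theta_j$ for $j\ge j_0$, so that $\phi_jb_j^{1/2}\asymp\theta_jM_j$. If $j\ge j_0$, $s\in I_j$ and $|\varphi|>\phi_j$, then $r^{2p}W\ge c\theta_j^pE\ge U$, so these pieces contribute nothing. We are left with the rectangles $I_j\times(-\phi_j,\phi_j)$. On each of them Theorem~\ref{th:weyl} applies to $A(s)=T_\omega-r^2U$ with $\epsilon_j=C(\theta_j^pb_j)^{2/3}$.

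\emph{Step 2: the error in Theorem~\ref{th:weyl}.} Let $a_k(s)$ be the eigenvalues of $A(s)$. We claim that $n(A(s))\le CM_j$ and
\begin{equation}\label{dos}
\int_{I_j}\#\{k:|a_k(s)|\le t\}\,\D s\le C\theta_jM_j\,t/b_j\qquad\text{for }t\ge b_j^{2/3}.
\end{equation}
This gives $\mathcal R_{\epsilon_j}(A)\le C\epsilon_j^{3/2}\theta_jM_j/b_j+CM_j\le C2^{-|j|/2}M$, and these errors add up to $O(M)$.

If $t\ge b_j$, comparison with $-\partial_\varphi^2$ bounds the integrand by $1+C\phi_jt^{1/2}$, which suffices. For $j<j_0$ the same comparison gives $n(A(s))\le CM_j$. Let now $t<b_j$. We shall use the inequality
\begin{equation}\label{sqrt}
|a_+^{1/2}-b_+^{1/2}|\le|a-b|\,|b|^{-1/2}.
\end{equation}
For $j<j_0$, Lemma~\ref{l:angle}(a) and \eqref{sqrt} bound the left-hand side of \eqref{dos} by $C+Ct\iint|Q|^{-1/2}\D s\,\D\varphi$, where $Q=r^2U(1-z^{2p}W)$. As $\D\ln z/\D s\ge2/3$, the $s$-integral is $O(b_j^{-1/2})$ for each $\varphi$. Since $M_j\asymp b_j^{1/2}$ here, \eqref{dos} follows.

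For $j\ge j_0$ and $s\in I_j$ we have
\[
\omega^2e_k\asymp b_j(k/M_j)^q,\qquad\omega\phi_j\asymp\theta_jM_j^{q/p},
\]
with constants independent of $j_0$. Choose $k_j=\lceil C_1M_j\rceil$ with $C_1$ so large that $\omega^2e_{k_j}\ge2(r^2U+2b_j)$. Then choose $j_0$ so large that Lemma~\ref{l:angle}(b) applies to all $k\le k_j$, and that $e_{k_j,\omega}$ and $\hat e_{k_j}(\omega)$ are at least $e_{k_j}/2$. Put
\[
\hat a_k=\omega^2\big(\hat e_k(\omega)-\lambda-Er^{-q}\big).
\]
For $k\ge k_j$ we have $a_k,\hat a_k\ge2b_j$, so in particular $n(A(s))\le CM_j$. For $k\le k_j$,
\begin{equation}\label{close}
|a_k-\hat a_k|\le C\phi_jb_jM_j^{-q}k^{q-1}\le C\phi_jb_jM_j^{-2/3}\le Cb_j^{2/3},
\end{equation}
because $q\ge2/3$ and $\phi_j\le2^{-4j/3}$. Since $\hat e_k$ is increasing, $\omega^{-2}\hat a_k$ grows with $s$ at a rate of at least $qEr^{-q}\asymp\omega^{-2}b_j$. Hence
\begin{equation}\label{level}
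|\{s\in I_j:|\hat a_k|\le t\}|\le Ct/b_j\quad(t>0),\qquad\int_{I_j}|\hat a_k|^{-1/2}\D s\le Cb_j^{-1/2}.
\end{equation}
Now \eqref{close} and \eqref{level} give \eqref{dos}.

\emph{Step 3: the main term.} By Fubini's theorem, with $w=Ur^{-q}$ and $e(\tau)=(\tau/\beta)^q$,
\begin{equation}\label{fubini}
\begin{gathered}
\frac\omega\pi\int_0^\infty\big(w-J_\omega^{-1}(\tau)\big)_+^{1/2}\D\tau=\frac\omega\pi\int_0^\infty J_\omega(w-\xi^2)\,\D\xi=U^mG(z),\\
\frac\omega\pi\int_0^\infty(w-e(\tau))_+^{1/2}\D\tau=U^mG_\infty .
\end{gathered}
\end{equation}
For $j<j_0$ we insert Lemma~\ref{l:angle}(a) into $\tr A_-^{1/2}=\int_0^{r\sqrt U}n(A+\xi^2)\D\xi$ and obtain $\mathcal W(A)=\int_{I_j}U^mG(z)\D s+O(M_j)$.

For $j\ge j_0$ we replace $a_k$ by $\hat a_k$ in $\mathcal W(A)$. By \eqref{sqrt}, \eqref{level} and the first inequality in \eqref{close}, the error is $O(\phi_jb_j^{1/2})=O(\theta_jM_j)$. Next consider
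\[
\Delta(\tau)=\big(w-J_\omega^{-1}(\tau)\big)_+^{1/2}-(w-e(\tau))_+^{1/2}\ge0 .
\]
As long as $e(\tau)\le w$, formula \eqref{F} and $w^{1/p}/\omega\asymp4^{-j}$ show that $e(\tau)-J_\omega^{-1}(\tau)$ is increasing and is $O(16^{-j}w)$. So $\Delta$ increases up to the point $e(\tau)=w$ and is nonincreasing afterwards, and its total variation is $O(4^{-j}w^{1/2})=O(M_j/\omega)$. By \eqref{BS} the counting function of the sequence $\beta e_k^\mu$ is $\tau+O(1)$, hence $\sum_k\Delta(\beta e_k^\mu)=\int_0^\infty\Delta\,\D\tau+O(M_j/\omega)$. In view of \eqref{fubini} this says that
\[
\frac1\pi\sum_k(\hat a_k)_-^{1/2}=\frac r\pi\sum_k(U-e_kr^q)_+^{1/2}+U^m(G(z)-G_\infty)+O(M_j).
\]
All the above holds for both boundary conditions. For $r>R$ only $k=1$ contributes to the sum on the right. Summing over the pieces in \eqref{bracket} we thus get, with $r_*=r_{j_0}$,
\begin{equation}\label{master}
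\tfrac14\mathcal N(E)=\int_0^RU^m\big(G(z)-G_\infty1_{r>r_*}\big)\frac{\D r}r+\frac1\pi\sum_k\int_{r_*}^\infty(U-e_kr^q)_+^{1/2}\D r+O(M).
\end{equation}

\emph{Step 4: the constants.} Let $U_*,z_*$ be the values of $U,z$ at $r_*$, and $\eta=\lambda r_*^q/E=O(M^{-q})$. Note that $E^m\eta^2=O(M)$. For $-2<\sigma<0$,
\[
\hat G(\sigma):=\int_0^\infty G(z)z^{\sigma-1}\D z=\frac{p\,2^{\sigma/2}}{2\sqrt\pi\,(\sigma+2)(\sigma+2+2p)}\,\frac{\Gamma(-\sigma/4)}{\Gamma(1/2-\sigma/4)},
\]
and near zero $\hat G(\sigma)=G_\infty(-1/\sigma+\mu/m+O(\sigma))$. The substitution used in \eqref{F} shows that $G(z)=G_\infty+O(z^{-4})$ at infinity. By analytic continuation,
\[
\int_0^\infty\big(G-G_\infty1_{z>z_*}\big)z^{\sigma-1}\D z=\hat G(\sigma)+G_\infty z_*^\sigma/\sigma,\qquad-2<\sigma<4 .
\]
For $r\le R$ we have, with $m'=m+q/(2p)$,
\[
U^m\frac{\D r}r=E^m\big(1+m'\lambda M^{-q}z^q+O(M^{-2q}z^{2q})\big)\frac{\D z}z .
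\]
Since $1<2q<4$ and $z\asymp M$ at $r=R$, the first integral in \eqref{master} equals
\begin{equation}\label{I}
G_\infty E^m\big(\ln z_*+\mu/m+m'\mu\eta\big)+m'\hat G(q)\lambda M^{2-q}+O(M).
\end{equation}

The sum in \eqref{master} runs over the $k$ with $\beta e_k^\mu<\tau_*:=\beta U_*^\mu/r_*=\beta U_*^{m/2}/z_*\asymp M$. For these we write $\int_{r_*}^\infty=\int_0^\infty-\int_0^{r_*}$. By \eqref{BS}, for $k\ge2$,
\[
\beta^{-1}(e_k-\lambda)^{-\mu}=k^{-1}+\mu\lambda\beta^qk^{-1-q}+O(k^{-2}).
\]
So by \eqref{channel} the integrals over $(0,\infty)$ add up to
\begin{equation}\label{II}
G_\infty E^m\big(\ln(\beta M/z_*)+\tfrac m2\eta+Z(\lambda)-\mu^2\eta\big)+O(M).
\end{equation}
In the integrals over $(0,r_*)$ the summand is monotone in $k$. We may therefore replace the sum by an integral over $0<\tau<\tau_*$, with error $O(r_*E^{1/2})=O(M)$. Setting $\tau=a\tau_*$ and $r=br_*$ we arrive at
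\[
\frac\beta\pi U_*^m\int_0^1\!\!\int_0^1\Big(1-(ab)^q-\frac\eta{1+\eta}(1-b^q)\Big)^{1/2}\D a\,\D b .
\]
As $1-b^q\le1-(ab)^q$, this can be expanded in $\eta$. Put $\Psi_0=\Psi(m)-\Psi(\mu)$. Taking $ab$ as a new variable and differentiating beta integrals we find
\[
\frac\beta\pi\iint\big(1-(ab)^q\big)^{1/2}=G_\infty\Big(\mu\Psi_0+\frac\mu m\Big),\qquad
\frac\beta\pi\iint\frac{1-b^q}{(1-(ab)^q)^{1/2}}=G_\infty(2m\mu\Psi_0-\mu).
\]
Hence the integrals over $(0,r_*)$ add up to
\begin{equation}\label{III}
G_\infty E^m\big(\mu\Psi_0+\mu/m+\tfrac32\mu\eta\big)+O(M).
\end{equation}
We add \eqref{I} and \eqref{II} and subtract \eqref{III}. The terms with $z_*$ cancel. So do those with $\eta$, because $m'\mu+\frac m2-\mu^2-\frac32\mu=0$. It remains to note that $4G_\infty\ln M=\pi^{-1}\ln E$, $\;4m'\hat G(q)=D_p$ and $M^{2-q}=E^{1/p+1/(p+2)}$.
\end{proof}

\begin{remark}
The semiclassical parameter of the problem is $\hbar=1/M$, so the remainder has the order $\hbar^{-1}$ of the usual sharp Weyl law in two dimensions. We do not claim that it cannot be lowered. The third term exceeds it exactly when $p<2$ and $\lambda>0$. For the potential $x^2y^2$ the theorem reads, with Euler's constant $\gamma_{\rm E}$,
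\[
\mathcal N(E)=\pi^{-1}E^{3/2}\big(\ln E+\tfrac43(\gamma_{\rm E}+3\ln2-2)\big)+O(1+E^{3/4}).
\]
\end{remark}

\subsection{Eigenvalue sums}

We can now prove the main result. Put
\[
\ell_N=\ln N+\frac2{\beta(\gamma_p-\lambda)^{(p+2)/(2p)}},\qquad\mathcal E_N=\Big(\frac{\pi(p+1)}p\,\frac N{\ell_N}\Big)^{p/(p+1)} .
\]

\begin{theorem}\label{th:sums}
Let $p\ge1$. There are $c,C>0$, depending on $p$ only, such that for all $0\le\lambda<\gamma_p$
\begin{equation}\label{twosided}
cN\mathcal E_N-C\lambda\le\sum_{j=1}^N\lambda_j\le CN\mathcal E_N,\qquad N=1,2,\dots
\end{equation}
Moreover, with $\varepsilon_N=\ln\ln N/\ln N$, we have as $N\to\infty$, uniformly in $0\le\lambda<\gamma_p$,
\begin{equation}\label{asympt}
\lambda_N=\mathcal E_N\big(1+O(\varepsilon_N)\big),\qquad
\sum_{j=1}^N\lambda_j=\frac{p+1}{2p+1}\,N\mathcal E_N\big(1+O(\varepsilon_N)\big)+O(\lambda).
\end{equation}
\end{theorem}
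\begin{proof}
With $x=E^m$, Theorem~\ref{th:count} gives
\begin{equation}\label{rough}
\pi m\,\mathcal N(E)=x\big(\ln x+2\beta^{-1}\delta^{-\mu}\big)+O(1+x).
\end{equation}
Take $x=\theta\pi mN/\ell_N$ with $\frac12\le\theta\le2$ and $N$ large. The bracket is $\ell_N+O(\ln\ell_N)$, and $\ell_N\ge\ln N$, so $\mathcal N(\theta^{1/m}\mathcal E_N)=\theta N(1+O(\varepsilon_N))$. The choices $\theta=1\pm C\varepsilon_N$ prove the first formula in \eqref{asympt} for $N\ge N_0(p)$.

For $N/\ln N\le j\le N$ we have $\ell_j=\ell_N(1+O(\varepsilon_N))$, and therefore $\lambda_j=(j/N)^{1/m}\mathcal E_N(1+O(\varepsilon_N))$. For smaller $j$ we use $0\le(\lambda_j)_+\le2\mathcal E_N$. Summation gives
\[
\sum_{j=1}^N(\lambda_j)_+=\frac m{m+1}N\mathcal E_N\big(1+O(\varepsilon_N)\big).
\]
By Theorem~\ref{th:crit} the operator $L_p(\gamma_p)$ is bounded from below, and $n(L_p(\lambda))\le n(L_p(\gamma_p))<\infty$. Since $L_p(\lambda)$ is a convex combination of $L_p(0)\ge c$ and $L_p(\gamma_p)$, we have $\lambda_1\ge c-C\lambda$. Hence $\sum_j(\lambda_j)_-\le C\lambda$. This proves \eqref{asympt}, and also \eqref{twosided} for $N\ge N_1(p)$. For $N<N_1$ we have $\mathcal E_N\le C$ and $c-C\lambda\le\lambda_j\le\lambda_{N_1}\le2\mathcal E_{N_1}\le C\mathcal E_N$ for all $j\le N$, which gives \eqref{twosided} again.
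\end{proof}

\begin{remark}
The term $-c\lambda N$ of \eqref{EB} has become $-C\lambda$. For no $p$ can it be dropped, since by Theorem~\ref{th:crit} we have $\lambda_1<0$ when $\lambda$ is close to $\gamma_p$. Furthermore, \eqref{rough} and Theorem~\ref{th:crit} imply for every $\sigma\ge0$ and $E>0$
\[
\tr(E-L_p(\lambda))_+^\sigma\le C_{p,\sigma}\Big(1+E^{\sigma+(p+1)/p}\big(\ln(2+E)+\delta^{-(p+2)/(2p)}\big)\Big).
\]
For $E\ge E_0(p)$ the reverse inequality holds with another constant, because the trace is at least $(E/2)^\sigma\mathcal N(E/2)$. This is the order-sharp form of the moment bound of \cite{BEKT16}.
\end{remark}

\section{Horn-shaped regions}

The formal limit $p\to\infty$ of \eqref{operator} is $H_D(\lambda)=-\Delta-\lambda(x^2+y^2)$ on $D=\{|xy|<1\}$ with the Dirichlet condition. For $0\le\lambda<1$ it was shown in \cite{EB12} that the spectrum is discrete and that $\sum_{j\le N}\lambda_j\ge C(1-\lambda)N^2/(1+\ln N)$. The limit of the trial function from Theorem~\ref{th:crit} gives the whole range of couplings.

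\begin{proposition}
We have $H_D(\lambda)\ge(1-4\lambda/\pi^2)H_D(0)$ for $0\le\lambda\le\pi^2/4$. In particular, for $\lambda<\pi^2/4$ the spectrum is discrete and
\[
\sum_{j=1}^N\lambda_j\ge C\Big(1-\frac{4\lambda}{\pi^2}\Big)\frac{N^2}{1+\ln N},\qquad N=1,2,\dots
\]
For $\lambda>\pi^2/4$ the form of $H_D(\lambda)$ is unbounded from below.
\end{proposition}
\begin{proof}
The function $u=\cos(\pi xy/2)$ is positive in $D$, vanishes on $\partial D$ and solves $-\Delta u=\frac{\pi^2}4(x^2+y^2)u$. Hence for smooth $v$ of bounded support
\[
\int_D\Big(|\nabla(uv)|^2-\frac{\pi^2}4(x^2+y^2)|uv|^2\Big)\D x\,\D y=\int_Du^2|\nabla v|^2\,\D x\,\D y\ge0 .
\]
This gives the operator inequality, and the next two claims follow from the case $\lambda=0$. For $\lambda>\pi^2/4$ take $v=\chi(x-l)$ with a fixed nonzero $\chi\in C_0^\infty(0,1)$. As $l\to\infty$, the Rayleigh quotient of $uv$ is at most $C-(\lambda-\pi^2/4)l^2$.
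\end{proof}

Thus the critical operator has no negative spectrum for $p=\infty$, in contrast to every finite $p$. Together with Theorem~\ref{th:crit} this proves both parts of the conjecture stated in \cite{Ex20}.

\end{document}
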